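\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\arb}{arb}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}

\title{Gaussian multi-graph alignment under arbitrary correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which of $p$ correlated Gaussian graphs on $n$ vertices can be aligned, for an arbitrary correlation matrix and any $p=o(n/\log n)$. Two graphs can be aligned almost exactly if they belong to a group whose shared information per edge is above $\log(n!)/\binom n2$. Below this threshold, no positive fraction of their vertices can be matched. The criterion fails for $p=n^{1+c}$, so the exponent in our range of $p$ is optimal. We also obtain the optimal worst-case exponent for the number of errors and, for bounded $p$, locate the transition to within the optimal relative precision $n^{-1/2+o(1)}$. This extends a theorem of Vassaux and Massouli\'e on a fixed number of equally correlated graphs. The proof compares the model with an additive Gaussian channel, for which trees are extremal by convexity.
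\end{abstract}

\section{Introduction}

\subsection{The graph alignment problem}

Suppose that several networks are recorded on one set of objects, and that every record has lost its vertex labels. Some records may be near copies of each other, while others are only faintly related. We ask which of them can be put back in correspondence.

Let $E$ be the set of the $N=\binom n2$ unordered pairs in $[n]=\{1,\dots,n\}$, on which $\mc S_n$ acts in the natural way. Let $\Sigma$ be a known $p\times p$ correlation matrix, possibly singular. Both $p$ and $\Sigma$ may depend on $n$. Draw independent vectors $G_e=(G_e^{(1)},\dots,G_e^{(p)})\sim\mc N(0,\Sigma)$ for $e\in E$, and independent uniform permutations $\pi_1,\dots,\pi_p\in\mc S_n$. The observations are the weighted graphs $Y^{(1)},\dots,Y^{(p)}$ given by
\[
Y^{(i)}_{\pi_i(e)}=G^{(i)}_e ,
\]
and the unknowns are the relative permutations $\pi_{ij}=\pi_i\pi_j^{-1}$. For $V\subseteq[p]$ and a family of permutations $\sigma=(\sigma_i)_{i\in V}$, write $\sigma_{ij}=\sigma_i\sigma_j^{-1}$ and
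\[
\err_V(\sigma)=\#\{u\in[n]:\ \sigma_{ij}(\pi_j(u))\ne\pi_i(u)\text{ for some }i,j\in V\}.
\]
Estimators may be randomised and may use all $p$ graphs. An estimator aligns $V$ \textbf{exactly} if $\err_V=0$ with high probability, and \textbf{almost exactly} if $\E\err_V=o(n)$. Partial alignment of the pair $\{i,j\}$ is \textbf{intractable} if every estimator has $\E\err_{\{i,j\}}=n-o(n)$. Running time plays no role in these definitions.

\subsection{Previous works}

For two graphs with correlation $\rho$, the threshold is $\rho^2\sim4\log n/n$ \cite{Gan,WXY}. Vassaux and Massouli\'e \cite[Theorem 1]{VM} treated a fixed number $p$ of graphs with all correlations equal to $\rho$. With $\rho_0^2=8\log n/(pn)$, they proved that exact alignment is feasible for $\rho\ge(1+\eps)\rho_0$, and that for $\rho\le(1-\eps)\rho_0$ only $o(n)$ vertices can be matched across all the graphs at once. Ameen and Hajek showed that detection has the same threshold \cite{AH1}, and derived general converse bounds by revealing all the permutations but one \cite{AH2}. The latter bounds are not sharp in this model when $p\ge3$. Even and Ganassali \cite{EG} let $p$ grow, again with equal correlations, and found the thresholds up to constant factors.

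The work closest in form to ours is that of Wang and Hu \cite{WH1} on \emph{databases}, where the permutations act on independent rows. For a fixed number of Gaussian databases with arbitrary covariance, they show that the matchable pairs are determined by the quantity $J_{ij}$ defined below. We take the form of our criterion from them. In a graph, each vertex interacts with all the others, so their row-by-row arguments do not apply. To our knowledge, the threshold for graphs with a general covariance was not known even for $p=3$.

\subsection{Contributions}

For $V\subseteq[p]$, let $\mu_V$ be the law of $(G^{(i)}_e)_{i\in V}$. For a partition $\mc P$ of $V$, set
\[
\mc I(\mc P)=\KL\Big(\mu_V\,\Big\|\,\bigotimes_{U\in\mc P}\mu_U\Big)\in[0,\infty].
\]
This equals $\frac12\log\big(\prod_{U\in\mc P}\det\Sigma_U/\det\Sigma_V\big)$ when the submatrix $\Sigma_V$ is invertible. Define
\[
J(V)=\min_{|\mc P|\ge2}\frac{\mc I(\mc P)}{|\mc P|-1},\qquad
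J_{ij}=\max_{V\supseteq\{i,j\}}J(V),\qquad
\theta_c=\frac{\log n!}{N}\sim\frac{2\log n}{n},
\]
where the minimum is over partitions of $V$. The quantity $J(V)$ is the \emph{shared information} of \cite{Chan1}.

\begin{theorem}\label{main}
Let $p=o(n/\log n)$, let $\Sigma$ be arbitrary, and fix $\eps>0$.
\begin{enumerate}
\item[(i)] If $J(V)\ge(1+\eps)\theta_c$, some estimator satisfies $\E\err_V\le p\,n^{-2\eps+o(1)}$. In particular $V$ can be aligned almost exactly, and exactly if $p\le n^{2\eps-c}$ for a fixed $c>0$.
\item[(ii)] If $J_{ij}\le(1-\eps)\theta_c$, partial alignment of $\{i,j\}$ is intractable.
\end{enumerate}
\end{theorem}

Each pair of graphs therefore has its own all-or-nothing transition, at $J_{ij}=\theta_c$. For example, take three graphs with small squared correlations $r_1\ge r_2\ge r_3$. By Lemma \ref{quad} below, the threshold for aligning all three is
\[
\min\{r_2+r_3,\ (r_1+r_2+r_3)/2\}\sim 4\log n/n .
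\]
Strong correlations behave differently. If $G^{(1)}$ and $G^{(2)}$ are nearly equal and $G^{(3)}$ is their normalised difference, then $J([3])=\infty$, although $G^{(3)}$ is nearly uncorrelated with each of the other two.

The margin $\eps$ may also tend to zero polynomially fast.

\begin{theorem}\label{window}
Fix $c>0$, let $\Sigma$ be arbitrary, and suppose that $\eps=p\,n^{-1/2+c}\le1$. If $J(V)\ge(1+\eps)\theta_c$, then $V$ can be aligned almost exactly. If $J_{ij}\le(1-\eps)\theta_c$, partial alignment of $\{i,j\}$ is intractable.
\end{theorem}

In the model of \cite{VM}, Lemma \ref{quad} gives $J(V)=\frac14|V|\rho^2(1+O(\rho))$. Theorem \ref{main} thus contains their theorem, with a converse that holds for each pair separately. Theorem \ref{window} places the transition from intractability to almost exact alignment at
\[
\rho^2=\frac{8(\log n-1)}{pn}\big(1\pm n^{-1/2+o(1)}\big),
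\]
so $\rho_0$ itself lies in the feasible phase. The exponent $1/2$ cannot be improved. Indeed, the laws of $(\pi,Y)$ at two correlations $\rho,\rho'$ of this order are at divergence $O(N(\rho-\rho')^2)$, which vanishes if $\rho'/\rho=1+O(n^{-1/2-c})$.

One would like Theorem \ref{main} to hold for every $p$. This is false.

\begin{theorem}\label{sharp}
Fix $\eps,c>0$ and let $p=p(n)\ge4$ be even. There is an invertible $\Sigma$ with $J([p])=(1+\eps)\theta_c$ such that:
\begin{enumerate}
\item[(i)] every estimator has $\E\err_{\{1,p\}}\ge\frac15\min\{n,\ p\,n^{-2\eps-o(1)}\}$;
\item[(ii)] if $p\ge n^{2\eps+c}$, every estimator has $\err_{[p]}>0$ with high probability;
\item[(iii)] if $p\ge n^{1+2\eps+c}$, partial alignment of $\{1,p\}$ is intractable.
\end{enumerate}
\end{theorem}

So the error bound of Theorem \ref{main} is optimal up to a factor $n^{o(1)}$. Since $\eps$ may be small, the criterion $J>\theta_c$ guarantees exact alignment for all $\Sigma$ precisely when $p=n^{o(1)}$, and it does not guarantee even partial alignment when $p=n^{1+c}$. We leave open the range from $p\asymp n/\log n$ to $p=n^{1+o(1)}$, as well as the validity of Theorem \ref{main}(ii) for larger $p$.

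The proof in \cite{VM} counts alignments according to their overlaps. We proceed differently, by gradually exchanging the correlations for direct noisy observations of the $\pi_{ij}$. Once the exchange is complete, the free energy is convex in the signal strengths, and spanning tree decompositions reduce the problem to two graphs. The main difficulty is that a statement about one pair needs a total interpolation error of $o(n\log n)$, while the whole system has entropy of order $pn\log n$.

Interpolating towards a Gaussian channel is a standard idea in Bayesian inference (see \cite{BM}). The I-MMSE relation was applied to two graphs in \cite{WXY}. An auxiliary additive channel, together with its convexity, is used in \cite{WH2} to study unknown rotations.

\subsection{Structure of the paper and notation}

Section \ref{frame} sets up the comparison model. Section \ref{solve} proves Theorems \ref{main} and \ref{window}, and Section \ref{chain} proves Theorem \ref{sharp}. Three technical lemmas are proved in the appendix.

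We always take $n$ large. Constants $C$ may change from line to line, but never depend on $n$, $p$ or $\Sigma$. Shannon entropy is denoted by $\Ent$. For $\omega\in\mc S_n$, let $P_\omega$ be its $E\times E$ permutation matrix, $f(\omega)=\Tr P_\omega$ its number of fixed edges, and $k(\omega)$ the number of vertices that it moves. A fixed edge either joins two fixed vertices or is a $2$-cycle. Hence, with $k=k(\omega)$,
\begin{equation}\label{fix}
f(\omega)\le\binom{n-k}2+\frac k2,\qquad N-f(\omega)\ge\frac{k(n-2)}2 .
\end{equation}
We will often use the Donsker--Varadhan inequality
\begin{equation}\label{DV}
\E_\mu g\le\KL(\mu\|\nu)+\log\E_\nu e^g .
\end{equation}

\section{A Bayesian comparison framework}\label{frame}

\subsection{Groups of graphs as views}\label{views}

A \emph{system} with $q$ \emph{views} is the model of the introduction with vector-valued weights $G_e^{(1)},\dots,G_e^{(q)}$ of arbitrary dimensions, each a standard Gaussian vector. Their joint covariance is $I+A$, where $A=(A_{ab})_{a,b\in[q]}$ is a symmetric block matrix with $A_{aa}=0$.

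Suppose that a set of graphs is partitioned into $q$ blocks, and that the $\pi_{ij}$ inside each block are revealed. We relabel the graphs of each block by the labels of one representative, and then whiten the block by a linear map that is injective on its support. The result is a system whose permutations are those of the representatives. It is independent of the revealed permutations, and the divergences $\mc I$ between unions of blocks are unchanged.

The \emph{weights} of a system are $w_{ab}=\frac12\|A_{ab}\|_F^2$. For any nonnegative weights $w$ on the pairs of $[q]$, let $w(S)$ be the total weight of the pairs inside $S$, and $w(\partial\mc Q)$ that of the pairs separated by a partition $\mc Q$. The strength and the fractional arboricity of $w$ are
\[
\str(w)=\min_{|\mc Q|\ge2}\frac{w(\partial\mc Q)}{|\mc Q|-1},\qquad
\arb(w)=\max_{|S|\ge2}\frac{w(S)}{|S|-1},
\]
where $\mc Q$ ranges over partitions and $S$ over subsets of $[q]$. Note that $\|A\|_F^2=4w([q])\le4q\arb(w)$.

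The first lemma below comes from \cite{Chan2}. The second appears in \cite{WH1} with a constant depending on $q$.

\begin{lemma}\label{cluster}
For each $\theta>0$ there is a partition $\mc P$ of $[p]$ such that:
(a) every block $U$ with $|U|\ge2$ has $J(U)\ge\theta$;
(b) every family $\mc S$ of at least two blocks has $\mc I(\mc S)<\theta(|\mc S|-1)$;
(c) every $V$ with $J(V)\ge\theta$ lies inside one block.
\end{lemma}

\begin{proof}
Among the minimisers of $\mc I(\mc P)-\theta|\mc P|$, take one with the fewest blocks. The minimum is finite, since the trivial partition has $\mc I=0$. By the chain rule, splitting a block along a partition $\mc Q$ adds $\mc I(\mc Q)-\theta(|\mc Q|-1)$ to the objective. Comparing $\mc P$ with its splittings gives (a), and comparing it with its mergers gives (b). If a set $V$ as in (c) met a family $\mc S$ of at least two blocks and no others, data processing would give $\mc I(\mc S)\ge J(V)(|\mc S|-1)$, contradicting (b).
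\end{proof}

\begin{lemma}\label{quad}
If $\|A\|_{op}\le\zeta\le1/10$, then every partition $\mc Q$ of a set of views satisfies $\mc I(\mc Q)=(1+O(\zeta))\,w(\partial\mc Q)$, with an absolute constant. Moreover, in any system whose partition into single views has divergence $\mc I=o(1)$, we have $\|A\|_F^2\le C\mc I$.
\end{lemma}

\begin{proof}
Restrict to the views in question and write $I+A=\Delta+A'$, where $\Delta$ is the block-diagonal part along $\mc Q$. Then $\|\Delta-I\|_{op}\le\zeta$ and $\|A'\|_{op}\le2\zeta$. The eigenvalues $x_l$ of $\Delta^{-1/2}A'\Delta^{-1/2}$ sum to zero, so
\[
\mc I(\mc Q)=\frac12\sum_l\big(x_l-\log(1+x_l)\big)=\frac{1+O(\zeta)}4\|A'\|_F^2=(1+O(\zeta))\,w(\partial\mc Q).
\]
For the second claim, use the first equality with $\Delta=I$, and the bound $x-\log(1+x)\ge\min(x^2,1)/C$.
\end{proof}

\subsection{Adding a Gaussian channel}

Consider a system with $\|A\|_{op}<1$. For a block matrix $M$ and $\sigma\in\mc S_n^q$, put $M_\sigma=(M_{ab}\otimes P_{\sigma_{ab}})_{a,b}$. This is the conjugate of $M\otimes I_E$ by a permutation matrix depending only on $\sigma$. Given $\pi$, the observation $Y$ is centred Gaussian with covariance $\Sigma_\pi=I+A_\pi$.

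For nonnegative weights $\lambda$, suppose that we also observe the matrices
\[
Z_{ab}=\sqrt{2\lambda_{ab}}\,P_{\pi_{ab}}+W_{ab}\qquad(a<b),
\]
where all entries of the $W_{ab}$ are independent standard Gaussians. Let $Q$ be the standard Gaussian law on the space of $(Y,Z)$. Let $L_\sigma$ be the density with respect to $Q$ of $(Y,Z)$ given $\pi=\sigma$, and let $\bar L$ be the average of the $L_\sigma$. The free energy and the posterior entropy are
\[
D(A,\lambda)=\E\log\bar L\ge0,\qquad H(A,\lambda)=\Ent\big((\pi_{ab})_{a,b}\mid Y,Z\big)\ge0 .
\]
Bayes' formula gives
\begin{equation}\label{HD}
H=D+(q-1)\log n!-\E\log L_\pi,\qquad \E\log L_\pi=-\tfrac N2\log\det(I+A)+N\lambda([q]).
\end{equation}

From now on, $\sigma$ inside an expectation denotes a sample from the posterior, so that $\pi$ and $\sigma$ are i.i.d.\ given $(Y,Z)$. Their edge overlaps are $F_{ab}=f(\pi_{ab}^{-1}\sigma_{ab})$. We have
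\begin{equation}\label{inner}
\langle M_\pi,M_\sigma\rangle=\sum_{a,b}\|M_{ab}\|_F^2F_{ab},\qquad
\|A_\pi-A_\sigma\|_F^2=8\sum_{a<b}w_{ab}(N-F_{ab}).
\end{equation}

To \emph{add noise for a time $s$} to a set $S$ of views means to replace $Y^{(a)}$ by $e^{-s}Y^{(a)}+\sqrt{1-e^{-2s}}\,\xi^{(a)}$ for $a\in S$, with fresh standard Gaussians $\xi^{(a)}$. This requires no knowledge of $\pi$. It produces the system
\[
A_{ab}(s)=e^{-s(\mathbf 1_{a\in S}+\mathbf 1_{b\in S})}A_{ab},
\]
whose weights we denote by $w(s)$. Let $\Pi$ be the projection onto the coordinates of the views in $S$.

\begin{lemma}\label{deriv}
The functions $D$ and $H$ are convex in $\lambda$, with
\[
\partial_{\lambda_{ab}}D=\E F_{ab},\qquad \partial_{\lambda_{ab}}H=-\E[N-F_{ab}].
\]
With $B=I-(I+A(s))^{-1}=A(s)(I+A(s))^{-1}$, we also have
\[
-\partial_sD(A(s),\lambda)=\E\langle\Pi B_\pi Y,\Pi B_\sigma Y\rangle,\qquad
\partial_sH(A(s),\lambda)=\tfrac12\E\|\Pi(B_\pi-B_\sigma)Y\|^2 .
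\]
\end{lemma}

\begin{proof}
Let $X$ be a random vector with finite support, observed through $Z_l=\sqrt{t_l}X_l+W_l$. The mutual information between $X$ and $Z$, as a function of $t$, has gradient $\frac12\E\Var(X_l\mid Z)$ and Hessian $-\frac12\E[\Cov(X_l,X_{l'}\mid Z)^2]$ \cite{GSV,PP}. It is therefore concave, by the Schur product theorem. Applying this conditionally on $Y$, and using \eqref{HD}, gives the first assertions.

For a density $L$ with respect to $Q$ evolving under our noise, de Bruijn's identity \cite[Section 5.2]{BGL} reads
\[
-\partial_s\int L\log L\,dQ=\int\|\Pi\nabla_Y\log L\|^2L\,dQ .
\]
Here $\nabla_Y\log L_\pi=B_\pi Y$ and $\nabla_Y\log\bar L=\E[B_\pi Y\mid Y,Z]$. Taking $L=\bar L$ gives the formula for $D$. Taking $L=L_\pi$ gives $-\partial_s\E\log L_\pi=\E\|\Pi B_\pi Y\|^2$, and the formula for $H$ follows from \eqref{HD}.
\end{proof}

All the laws involved are finite mixtures of nondegenerate Gaussians. Hence $D$, $H$ and the derivatives above are continuous in the parameters, and we may differentiate along smooth paths.

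\subsection{Reduction to trees}

For two views with $A=0$ and $\lambda_{12}=\theta$, write $d(\theta)$ and $h(\theta)$ for $D$ and $H$. Then $d$ is nondecreasing, $h$ is nonincreasing, and $d(\theta)-h(\theta)=N(\theta-\theta_c)$. The following estimates are proved in Appendix \ref{apptwo}.

\begin{lemma}\label{two}
(a) For fixed $\kappa>1$, $h(\kappa\theta_c)\le n^{2-2\kappa+o(1)}$.
(b) For fixed $\kappa\in(0,1)$, $d(\kappa\theta_c)\le4\log n$.
(c) $d(\theta_c)=h(\theta_c)\le n^{1/2+o(1)}$.
\end{lemma}

We use two classical polyhedral facts \cite[Chapter 50]{Sch}. If $\arb(x)\le1$, then $x$ is a convex combination of indicator vectors of forests. If $\str(x)\ge1$, then $x$ dominates a convex combination of indicator vectors of spanning trees.

\begin{proposition}\label{trees}
If $\arb(\lambda)\le\theta$, then $D(0,\lambda)\le q\,d(\theta)$. If $\str(\lambda)\ge\theta$, then $H(0,\lambda)\le q\,h(\theta)$.
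\end{proposition}

\begin{proof}
Along the edges of a forest $T$, the $\pi_{ab}$ are independent and uniform. So $D(0,\theta\mathbf 1_T)=|T|\,d(\theta)$, and $H(0,\theta\mathbf 1_T)=(q-1)h(\theta)$ if $T$ is a spanning tree. Apply the two facts to $\lambda/\theta$, and use the convexity of $D$ and $H$ and the monotonicity of $H$.
\end{proof}

\section{Solving the general Gaussian model}\label{solve}

We first show that Proposition \ref{trees} remains nearly true when the channel weights $\lambda$ are replaced by the weights $w$ of a weakly correlated system. We then reduce an arbitrary $\Sigma$ to this case.

\subsection{The posterior entropy}

\begin{proposition}\label{feas}
For each $K\ge1$ there are constants $C,C_1$ with the following property. If $\str(w)\ge\theta\ge\theta_c$ and $C_1\|A\|_{op}\le\eta\le1/10$, then some estimator based on $Y$ alone satisfies
\[
\E\err_{[q]}\le\frac{Cq}\eta\Big(h\big((1-5\eta)\theta\big)+n^{-K}\Big).
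\]
\end{proposition}

\begin{proof}
Add noise to all the views, so that $A(s)=e^{-2s}A$. Set $\zeta=\eta/C_1$, $r=qn^{-K}$ and
\[
m=m(s,\lambda)=\sum_{a<b}w_{ab}\,\E[N-F_{ab}],
\]
where $w$ denotes the initial weights and the expectation is taken in the model $(A(s),\lambda)$. Let $x\le w/\theta$ be a convex combination of spanning trees, and let $k_{ab}=k(\pi_{ab}^{-1}\sigma_{ab})$. By \eqref{fix},
\begin{equation}\label{km}
\log n\sum_{a<b}x_{ab}\,\E k_{ab}\le Cm .
\end{equation}

\emph{Step 1: the entropy produced by the noise.} We claim that, for all $s$ and $\lambda$,
\begin{equation}\label{prod}
\partial_sH(A(s),\lambda)\ge4e^{-4s}\big((1-\eta)m-r\big).
\end{equation}
Write $\Sigma_\pi=I+e^{-2s}A_\pi$. The vector $\xi=\Sigma_\pi^{-1/2}Y$ is standard Gaussian and independent of $\pi$. Since $B_\pi-B_\sigma=\Sigma_\sigma^{-1}-\Sigma_\pi^{-1}$, Lemma \ref{deriv} gives
\[
\partial_sH=\tfrac12e^{-4s}\,\E\|\Delta\xi\|^2,\qquad \Delta=\Sigma_\sigma^{-1}(A_\pi-A_\sigma)\Sigma_\pi^{-1/2}.
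\]
We have $\|\Delta\|_{op}\le3\zeta$, and $\E\|\Delta\|_F^2\ge8(1+\zeta)^{-3}m$ by \eqref{inner}. If $\Delta$ is held fixed, with singular values $t_l$, and $\xi'$ is standard Gaussian, then
\[
\log\E e^{-\|\Delta\xi'\|^2/\zeta}=-\frac12\sum_l\log\Big(1+\frac{2t_l^2}\zeta\Big)\le-\frac{1-9\zeta}\zeta\|\Delta\|_F^2 .
\]
The matrix $\Delta$ is a function of $(\pi,(\sigma_{ab}))$. The mutual information between this pair and $\xi$ is at most $\Ent((\sigma_{ab})\mid\pi)$. Applying \eqref{DV}, with the law that makes them independent as reference, we get
\[
\E\|\Delta\xi\|^2\ge(1-9\zeta)\,\E\|\Delta\|_F^2-\zeta\Ent\big((\sigma_{ab})\mid\pi\big).
\]
At most $n^k$ permutations move exactly $k$ vertices, and none moves exactly one. So $\sum_\omega n^{-(K+1)k(\omega)}\le1+n^{-K}$, and Gibbs' inequality gives $\Ent(\omega)\le(K+1)\log n\,\E k(\omega)+n^{-K}$ for any random permutation $\omega$. The family $(\sigma_{ab})$ is determined by its values on any spanning tree. Averaging over trees and using \eqref{km},
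\[
\Ent\big((\sigma_{ab})\mid\pi\big)\le\sum_{a<b}x_{ab}\Ent(\pi_{ab}^{-1}\sigma_{ab})\le Cm+r .
\]
This proves \eqref{prod} when $C_1$ is large enough.

\emph{Step 2: interpolation.} For $s\ge\eta$, let $\lambda(s)=(1-\eta)(e^{-4\eta}-e^{-4s})w$. By \eqref{prod} and Lemma \ref{deriv}, the terms in $m$ cancel and $\frac d{ds}H(A(s),\lambda(s))\ge-4e^{-4s}r$. Integrating over $[\eta,\infty)$ and applying Proposition \ref{trees},
\[
H(A(\eta),0)\le H\big(0,(1-\eta)e^{-4\eta}w\big)+r\le q\,h\big((1-5\eta)\theta\big)+r .
\]

\emph{Step 3: the estimator.} Since $H(A,0)\ge0$, some $s\in[0,\eta]$ has $\partial_sH(A(s),0)\le H(A(\eta),0)/\eta$. By \eqref{prod} and Step 2, $m(s,0)$ is at most $\frac C\eta\big(q\,h((1-5\eta)\theta)+r\big)$. The estimator adds noise for this time $s$ and returns a posterior sample $\sigma$. A vertex that is correctly matched along every edge of a spanning tree is correctly matched across all the views. Hence $\err_{[q]}(\sigma)\le\sum_{a<b}x_{ab}k_{ab}$, and \eqref{km} finishes the proof.
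\end{proof}

\subsection{The free energy}

\begin{proposition}\label{free}
Suppose that $q\theta_c\le\delta^2$ with $\delta=o(1)$, and that $\arb(w+\lambda)\le\theta\le\theta_c$. Then
\[
D(A,\lambda)\le q\,d(e^{C\delta}\theta)+C\delta\,n\log n .
\]
\end{proposition}

Here the interpolation error must be controlled by the overlaps $F_{ab}$, rather than by $N-F_{ab}$. We can do this when the noise is added only to views of small weighted degree. The proof of the following lemma is in Appendix \ref{appkey}.

\begin{lemma}\label{key}
Suppose that $q\theta_c=o(1)$, that $\arb(w)\le\theta_c$, and that $A_{ab}=0$ unless $a,b\in U$. Put $\gamma=\sqrt{|U|\theta_c}$, and add noise to $S=\{a\in U:\sum_bw_{ab}\le4\theta_c\}$. There is an absolute constant $C_2$ such that, for all $s$ and $\lambda$,
\[
-\partial_sD(A(s),\lambda)\le-\sum_{a<b}w'_{ab}(s)\,\E F_{ab}
+C_2\gamma e^{-2s}\Big(\sum_{a<b}(w_{ab}(s)+\lambda_{ab})\,\E F_{ab}+n\log n\Big).
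\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{free}]
In the setting of Lemma \ref{key}, define $\lambda(s)$ by
\[
w(s)+\lambda(s)=\exp\big(\tfrac12C_2\gamma(1-e^{-2s})\big)(w+\lambda).
\]
These weights are nonnegative because $w(s)\le w$, and they satisfy
\[
\lambda'(s)=-w'(s)+C_2\gamma e^{-2s}(w(s)+\lambda(s)).
\]
Lemmas \ref{deriv} and \ref{key} give $\frac d{ds}D(A(s),\lambda(s))\ge-C_2\gamma e^{-2s}n\log n$. Therefore
\[
D(A,\lambda)\le D(A(\infty),\lambda(\infty))+C_2\gamma\,n\log n,\qquad
w(\infty)+\lambda(\infty)=e^{C_2\gamma/2}(w+\lambda).
\]
The matrix $A(\infty)$ is the restriction of $A$ to $U\setminus S$. The average weighted degree in $U$ is at most $2\theta_c$, so $|U\setminus S|\le|U|/2$.

Start from $U=[q]$ and repeat this step until $A=0$. The hypothesis $\arb(w)\le\theta_c$ is preserved, and Lemma \ref{key} places no condition on $\lambda$. The successive values of $\gamma$ sum to at most $\delta\sum_{l\ge0}2^{-l/2}\le4\delta$. We obtain $D(A,\lambda)\le D(0,e^{C\delta}(w+\lambda))+C\delta\,n\log n$, and Proposition \ref{trees} applies.
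\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{window}}

Let $\delta=\sqrt{p\theta_c}$. In both theorems, $\delta=o(1)$ and $\delta=o(\eps)$.

\begin{proof}[Feasibility]
Discard the graphs outside $V$. Fix a constant $K\ge3+2\eps$ and put $\theta_1=2K\theta_c$.

We first remove the strong correlations by aligning groups of graphs exactly. Start from the partition of $V$ into singletons, and at each stage consider the system attached to the current partition in Section \ref{views}. If it has $\arb(w)\ge\theta_1$, choose a set $S$ of views attaining $\arb(w)$. Take a copy of these views, and add noise to all of them until $w(S)=\theta_1(|S|-1)$. Every nonempty $S'\subseteq S$ then has $w(S')\le\theta_1(|S'|-1)$, so every partition $\mc Q$ of $S$ has
\[
w(\partial\mc Q)=w(S)-\sum_{S'\in\mc Q}w(S')\ge\theta_1(|\mc Q|-1).
\]
This noisy system also has $\|A\|_F^2\le4p\theta_1=o(1)$. Apply Proposition \ref{feas} with $\eta=1/10$. Since $h(K\theta_c)\le n^{-K}$ by Lemma \ref{two}(a), we recover the relative permutations in $S$ exactly, except with probability $C|S|n^{-K}$. Merge the corresponding blocks, return to the original data, and repeat.

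The sequence of merges depends only on $\Sigma$ and $n$, and the sizes $|S|$ sum to at most $2p$. A union bound over the first failure shows that all merges succeed except with probability $Cpn^{-K}$. The failures contribute at most $Cpn^{1-K}$ to $\E\err_V$, which is negligible in both theorems.

If one block remains, we are done. Otherwise the final system has $\arb(w)<\theta_1$, so $\|A\|_{op}\le C\delta$. Every partition of its views induces a partition of $V$. By Lemma \ref{quad},
\[
\str(w)\ge\theta:=(1-C\delta)(1+\eps)\theta_c ,
\]
and we apply Proposition \ref{feas} once more. For Theorem \ref{main}, take $\eta=\sqrt\delta+1/\log n$. Lemma \ref{two}(a) and the monotonicity of $h$ bound the expected error by $pn^{-2\eps+o(1)}$. For Theorem \ref{window}, take $\eta=\eps/20$, so that $(1-5\eta)\theta\ge\theta_c$. By Lemma \ref{two}(c), the expected error is at most $pn^{1/2+o(1)}/\eps=n^{1-c+o(1)}$.
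\end{proof}

\begin{proof}[Intractability]
We may assume that $\eps\le1$. Take the partition of Lemma \ref{cluster} at level $(1-\eps/2)\theta_c$. By part (a), $i$ and $j$ lie in different blocks $a$ and $b$. Reveal the relative permutations inside all the blocks, which can only help the estimator. Estimating $\pi_{ij}$ is now the same as estimating $\pi_{ab}$ in the resulting system.

By part (b), the partition of this system into single views has divergence at most $\delta^2$. Lemma \ref{quad} gives first $\|A\|_{op}\le C\delta$ and then, with (b) again, $\arb(w)\le(1-\eps/2+C\delta)\theta_c$. Let $\lambda$ equal $\eps\theta_c/4$ on the pair $ab$ and zero elsewhere. Then $\arb(w+\lambda)\le(1-\eps/4+C\delta)\theta_c$. By convexity and Proposition \ref{free},
\[
\frac{\eps\theta_c}4\,\E F_{ab}\le D(A,\lambda)-D(A,0)\le p\,d\big((1-\eps/8)\theta_c\big)+C\delta\,n\log n ,
\]
where $\E F_{ab}$ is computed at $\lambda=0$. Thus
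\[
\frac{\E F_{ab}}N\le\frac C\eps\Big(\frac{p\,d((1-\eps/8)\theta_c)}{n\log n}+\delta\Big).
\]
This tends to zero, by Lemma \ref{two}(b) for Theorem \ref{main} and by Lemma \ref{two}(c) for Theorem \ref{window}. Finally, suppose that an estimator $\hat\omega$ agrees with $\pi_{ab}$ on a (random) number $t$ of vertices. By Cauchy--Schwarz,
\[
\E\binom t2\le\E\big\langle P_{\hat\omega},\E[P_{\pi_{ab}}\mid Y]\big\rangle\le\sqrt{N\,\E F_{ab}}=o(N),
\]
so $\E t=o(n)$.
\end{proof}

\section{A long chain of graphs: proof of Theorem \ref{sharp}}\label{chain}

The example is a chain of independent two-graph problems, along which rare local errors accumulate. A star of independent problems is used in a similar way in \cite{WH1}, for exact matching of databases.

\subsection{A description of the system}

Write $p=2m+2$, and define $\rho>0$ by $-\frac12\log(1-\rho^2)=(1+\eps)\theta_c$. Let $U_0,V_0,\dots,U_m,V_m$ be jointly Gaussian with unit variances, with $\Cov(V_{l-1},U_l)=\rho$ and all other covariances zero. Let $\Sigma$ be the covariance of the $p$ variables
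\[
U_l,\quad (U_l+V_l)/\sqrt2\qquad(0\le l\le m).
\]
Apply Lemma \ref{cluster} at level $(1+\eps)\theta_c$. The two variables with index $l$ have mutual information $\frac12\log2$, so they lie in one block by (c). Consecutive indices lie in the same block by (b) and the choice of $\rho$. So $J([p])\ge(1+\eps)\theta_c$ by (a), and cutting the chain at one link shows equality.

Reveal the relative permutation of the two graphs with index $l$, for each $l$. What remains is $m$ independent copies of the two-graph problem with correlation $\rho$, one for each pair $(V_{l-1},U_l)$. Call their hidden permutations $\omega_1,\dots,\omega_m$. Aligning the first graph with the last amounts to estimating $\omega_m\cdots\omega_1$. The next lemma is proved in Appendix \ref{appswap}.

\begin{lemma}\label{swap}
In this two-graph problem, some permutation has a strictly larger likelihood than the true one with probability $r\ge n^{-2\eps-o(1)}$.
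\end{lemma}

\subsection{Accumulating the errors}

Maximum likelihood maximises the probability of exact recovery, and it acts separately on each link. This probability is therefore at most $(1-r)^m$, which proves (ii).

Let $\bar k$ be the expected number of vertices on which $\omega_l$ differs from a posterior sample. On the event of Lemma \ref{swap}, the truth has posterior mass at most $1/2$. Distinct permutations differ on at least two vertices, so $\bar k\ge r$.

Let $M_l$ be the posterior mean of the $n\times n$ permutation matrix of $\omega_l$. The $M_l$ are independent and doubly stochastic. The matrix $\E[M_l^TM_l]$ is invariant under conjugation by permutations and has trace $n-\bar k$. It thus acts on the vectors of sum zero as the scalar $1-\bar k/(n-1)\ge0$. Consequently
\[
z:=\frac1n\E\|M_m\cdots M_1\|_F^2=\frac1n+\frac{n-1}n\Big(1-\frac{\bar k}{n-1}\Big)^m\le\frac1n+\frac{n-1}n\,e^{-mr/n}.
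\]
The product $M_m\cdots M_1$ is the posterior mean of the matrix of $\omega_m\cdots\omega_1$. By Cauchy--Schwarz, any estimator matches an expected fraction at most $\sqrt z$ of the vertices. This proves (iii). It also proves (i), since
\[
n(1-\sqrt z)\ge\frac{n-1}2\big(1-e^{-mr/n}\big)\ge\frac15\min\{n,mr\}. \qquad\Box
\]

\appendix

\section{Proof of Lemma \ref{two}}\label{apptwo}

We start with two moment bounds for a uniform permutation $\omega$:
\begin{equation}\label{mom}
\E e^{\theta_cf(\omega)}\le n^3,\qquad \E\big[e^{2\theta_cf(\omega)}\mathbf 1_{k(\omega)>3n/4}\big]\le n^3 .
\end{equation}
The ratio $\log j!/\binom j2$ decreases for $j\ge2$, because the ratio $\log j/(j-1)$ of the increments does. It equals $\theta_c$ at $j=n$ and $(4+o(1))\theta_c$ at $j=\lfloor n/4\rfloor$. So $\theta_c\binom j2\le\log j!$ for $j\le n$, and $2\theta_c\binom j2\le\log j!$ for $j\le n/4$. The probability that $\omega$ has exactly $j$ fixed points is at most $1/j!$, and in that case $f(\omega)\le\binom j2+n/2$. Since $e^{\theta_cn/2}\le n$, summing over $j$ gives \eqref{mom}.

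\paragraph{Fractional moments.} We use a bound in the style of Gallager \cite{Gal}. Let $\theta=\kappa\theta_c$. By symmetry we may assume that the true relative permutation is $\Id$. The likelihood of $\omega$ is $L_\omega=\prod_e\ell_{\omega(e),e}$, where the variables $\ell_{e,e'}=\exp(\sqrt{2\theta}Z_{e,e'}-\theta)$ are independent and
\[
\E\ell_{e,e}^{\,t}=e^{\theta t(t+1)},\qquad \E\ell_{e,e'}^{\,t}=e^{\theta t(t-1)}\quad(e\ne e').
\]
Let $X_k=\sum_{k(\omega)=k}L_\omega/L_\Id$. Then $X_0=1$, $X_1=0$ and $h(\theta)=\E\log\sum_kX_k$.

Fix $0<\alpha\le\beta\le1$ and a set $S$ of $k\ge2$ vertices. Let $E_S$ be the set of the $N_k=k(2n-k-1)/2$ edges that meet $S$. Let $X_S$ be the part of $X_k$ coming from the permutations that move exactly $S$. Summing over these permutations,
\[
X_S^\alpha\le\prod_{e\in E_S}\ell_{e,e}^{-\alpha}\cdot\Big(\sum_\omega\prod_{e\in E_S}\ell_{\omega(e),e}^{\,\beta}\Big)^{\alpha/\beta}.
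\]
The first factor has mean $e^{-\theta\alpha(1-\alpha)N_k}$. Tilt the law by this factor. The variables remain independent, the off-diagonal ones keep their law, and $\ell_{e,e}^{\,\beta}$ has mean at most $e^{\theta\beta(\beta+1)}$. Each $\omega$ fixes at most $k/2$ edges of $E_S$. Jensen's inequality under the tilted law gives
\[
\E X_S^\alpha\le e^{-\theta\alpha(1-\alpha)N_k}\big(k!\,e^{-\theta\beta(1-\beta)N_k+\theta\beta k}\big)^{\alpha/\beta}.
\]
Write $k=xn=n^y$. We have $X_k^\alpha\le\sum_SX_S^\alpha$, $\binom nk\le(en/k)^k$, $k!\le k^k$, and $\theta_cN_k\ge k(2-x)(\log n-1)$. Hence, for fixed $\alpha,\beta,\kappa$,
\begin{equation}\label{gal}
\frac1\alpha\log\E X_k^\alpha\le k\log n\Big[\frac{1-y}\alpha+\frac y\beta-\kappa(2-\alpha-\beta)(2-x)\Big]+O(k).
\end{equation}
We combine this with the subadditivity of $t\mapsto\log(1+t)$ and the bound $\log(1+t)\le t^\alpha/\alpha$.

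\paragraph{Part (a).} Fix a small $a>0$. For $x\le a$, take $\alpha=\beta=1/2$. Then $\E X_k^{1/2}\le(Cn^{1-\kappa+\kappa a/2})^k$, and the sum over these $k\ge2$ is $O(n^{2-2\kappa+\kappa a})$. For $x>a$, we have $y=1-o(1)$. Take $\beta=1$ and $\alpha$ with $\kappa(1-\alpha)>1$. The bracket in \eqref{gal} is then below a negative constant, so these terms contribute $e^{-\Omega(n\log n)}$. Since $a$ is arbitrary, (a) follows.

\paragraph{Part (b).} For $\kappa\le1$, write
\[
\bar L=T+\frac{L_\Id}{n!}\sum_{k\le3n/4}X_k,\qquad T=\frac1{n!}\sum_{k(\omega)>3n/4}L_\omega .
\]
Since $\E L_\omega=e^{2\theta f(\omega)}$, \eqref{mom} gives $\E T\le n^3$. Also $\frac1\alpha\log\E(L_\Id/n!)^\alpha=(\kappa(1+\alpha)-1)\log n!$. By Cauchy--Schwarz and \eqref{gal} with $\beta=1$, we obtain for all $0\le k\le3n/4$
\[
\frac2\alpha\log\E\Big(\frac{L_\Id X_k}{n!}\Big)^{\alpha/2}\le n\log n\big[\kappa(1-x)^2-(1-x)+2\alpha\big]+O(n).
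\]
The bracket is at most $2\alpha-(1-\kappa)/4$, which is negative for $\kappa<1$ and small $\alpha$. So $d(\theta)\le\log(1+n^3)+o(1)$.

\paragraph{Part (c).} At $\kappa=1$, the variable $\log(L_\Id/n!)$ is centred Gaussian with variance $2\log n!$. The same decomposition of $\bar L$ gives
\[
d(\theta_c)\le\log(1+n^3)+\sqrt{2\log n!}+\E\log\Big(1+\sum_{2\le k\le3n/4}X_k\Big).
\]
Fix a small $c>0$ and split the last sum into three ranges.
\begin{itemize}
\item If $y\le\frac12+c$, take $\alpha=\beta=\frac12$, which gives $\E X_k^{1/2}\le(Cn)^k$. By Jensen's inequality, this range contributes at most $2\log(1+\sum_k\E X_k^{1/2})=O(n^{1/2+c}\log n)$.
\item If $y>\frac12+c$ and $x\le c^2$, take $\alpha=\frac{1-c}2$ and $\beta=\frac{1+c}2$. The bracket in \eqref{gal} is at most $\frac{1-2c}{1-c}+\frac{1+2c}{1+c}-2+c^2\le-c^2$.
\item If $c^2<x\le\frac34$, take $\alpha=\frac1{10}$ and $\beta=1$. The bracket is at most $-\frac18+o(1)$.
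\end{itemize}
The last two ranges contribute $o(1)$. Since $c$ is arbitrary, (c) follows. \qed

\section{Proof of Lemma \ref{key}}\label{appkey}

Fix $s$ and $\lambda$. In this appendix, $A_\pi$ and $\Sigma_\pi$ are formed from $A(s)$. Put
\[
u_{ab}=\|A_{ab}(0)\|_F,\qquad R=e^s\,\Pi A(s),\qquad \mc O=\sum_{a<b}(w_{ab}(s)+\lambda_{ab})\,\E F_{ab}.
\]
The $(a,b)$ blocks of $A(s)$, $R$ and $R^T$ all have Frobenius norm at most $u_{ab}$, and $\sum_{a,b}u_{ab}^2\le4\gamma^2$. Note that $\gamma=o(1)$, $|U|\le n$ and $|U|\theta_c^2N\le\gamma^2n\log n$. By Lemma \ref{deriv},
\begin{equation}\label{Phi}
-\partial_sD=e^{-2s}\,\E\Phi,\qquad \Phi=\langle R_\pi\Sigma_\pi^{-1}Y,\ R_\sigma\Sigma_\sigma^{-1}Y\rangle .
\end{equation}
By \eqref{inner}, $e^{-2s}\langle R_\pi,R_\sigma\rangle=-\sum_{a<b}w'_{ab}(s)F_{ab}$. It therefore suffices to prove that
\begin{equation}\label{goal}
\E\Phi\le\E\langle R_\pi,R_\sigma\rangle+C\gamma(\mc O+n\log n).
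\end{equation}

\paragraph{Step 1: a Gaussian reference law.} Define a law $\nu$ on $(\pi,\sigma,Y,Z)$ as follows. The families $\pi$ and $\sigma$ are independent and uniform. Given them, $(Y,Z)$ has density $L_\pi L_\sigma/\Lambda$ with respect to $Q$, where $\Lambda=\int L_\pi L_\sigma\,dQ$. We have the identity
\[
\Sigma_\pi^{-1}+\Sigma_\sigma^{-1}-I=\Sigma_\pi^{-1}(I-A_\pi A_\sigma)\Sigma_\sigma^{-1}.
\]
So under $\nu$, given $(\pi,\sigma)$, the vector $Y$ is centred Gaussian with covariance $\Gamma=\Sigma_\sigma(I-A_\pi A_\sigma)^{-1}\Sigma_\pi$, and
\begin{equation}\label{Lambda}
\log\Lambda=-\tfrac12\log\det(I-A_\pi A_\sigma)+2\sum_{a<b}\lambda_{ab}F_{ab}.
\end{equation}
The true law of $(\pi,\sigma,Y,Z)$ has density $\Lambda/\bar L$ with respect to $\nu$. Its divergence from $\nu$ is thus
\[
\mc K=\E\log\Lambda-D\le\E\log\Lambda<\infty .
\]
Write $\mc K_+=\mc K+n\log n$.

\paragraph{Step 2: words in the permutations.} Since $\arb(w)\le\theta_c$, every nonempty subset of $U$ contains a view of weighted degree at most $2\theta_c$ within that subset. We can therefore order $U$ so that
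\begin{equation}\label{order}
\sum_{b>a}u_{ab}^2\le4\theta_c\qquad\text{for all }a\in U.
\end{equation}
Let $\tau_a=\pi_a^{-1}\sigma_a$ and $\mc K_a=\log n!-\Ent(\tau_a\mid(\tau_b)_{b>a})$. Under $\nu$ the $\tau_a$ are independent and uniform, so $\sum_{a\in U}\mc K_a\le\mc K$ by data processing and the chain rule.

Let $\omega$ be a product of factors $\tau_b^{\pm1}$ with $b\ge a$, in which the index $a$ occurs exactly once. Given $(\tau_b)_{b>a}$, it is a bijective function of $\tau_a$. Applying \eqref{DV} conditionally, together with \eqref{mom}, we get
\begin{equation}\label{word}
\theta_c\,\E f(\omega)\le\mc K_a+3\log n .
\end{equation}
In particular this applies to $F_{ab}=f(\tau_a\tau_b^{-1})$ for $b>a$.

\paragraph{Step 3: alternating traces.} Let $k\ge2$, and let $M^1,\dots,M^{2k}$ be deterministic block matrices with $\|M^l_{ab}\|_F\le u_{ab}$. We claim that
\begin{equation}\label{trace}
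\E\big|\Tr(M^1_\pi M^2_\sigma\cdots M^{2k-1}_\pi M^{2k}_\sigma)\big|\le Ck^2(2\gamma)^{2k-2}\,\mc K_+ .
\end{equation}
(Traces of this kind are also expanded in \cite{AH1}, for a fixed number of equally correlated graphs.) Expanding in blocks, the absolute value of the trace is at most
\[
\sum_{a_1,\dots,a_{2k}\in U}u_{a_1a_2}u_{a_2a_3}\cdots u_{a_{2k}a_1}\;f\big(\tau_{a_1}^{-1}\tau_{a_2}\tau_{a_3}^{-1}\cdots\tau_{a_{2k}}\big).
\]
This is a sum over weighted closed walks, which we group by their least index $a$. The matrix $(u_{ab})$ has zero diagonal and operator norm at most $2\gamma$. By \eqref{order}, the walks of length $l\ge2$ from $a$ to $a$ that stay in $\{b\ge a\}$ have total weight at most $4\theta_c(2\gamma)^{l-2}$. Those of length one have weight zero.

The walks that visit their least index $a$ exactly once thus have total weight at most $2k\cdot4\theta_c(2\gamma)^{2k-2}$, and \eqref{word} applies to them. Summed over $a$, they contribute at most $8k(2\gamma)^{2k-2}(\mc K+3n\log n)$.

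A walk that visits $a$ at least twice splits into two closed walks at $a$. These walks have total weight at most $(2k)^2(4\theta_c)^2(2\gamma)^{2k-4}$. Using $f\le N$ and summing over $a$, they contribute at most $16k^2(2\gamma)^{2k-2}n\log n$. This proves \eqref{trace}.

Now expand the determinant in \eqref{Lambda} as $\sum_{k\ge1}\frac1{2k}\Tr((A_\pi A_\sigma)^k)$. The first term is $2\sum_{a<b}w_{ab}(s)F_{ab}$, and \eqref{trace} bounds the others. Hence $\mc K\le2\mc O+C\gamma^2\mc K_+$. As $\gamma=o(1)$, this gives
\begin{equation}\label{KO}
\mc K_+\le3(\mc O+n\log n).
\end{equation}

\paragraph{Step 4: the mean and variance under $\nu$.} Given $(\pi,\sigma)$, write $\Phi=\xi^TM\xi$, where $\xi=\Gamma^{-1/2}Y$ and $M$ is the symmetric part of $\Gamma^{1/2}\Sigma_\pi^{-1}R_\pi^TR_\sigma\Sigma_\sigma^{-1}\Gamma^{1/2}$. Under $\nu$, the vector $\xi$ is standard Gaussian given $(\pi,\sigma)$. The formula for $\Gamma$ yields
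\[
\Tr M=\Tr\big(R_\pi^TR_\sigma(I-A_\pi A_\sigma)^{-1}\big)=\langle R_\pi,R_\sigma\rangle+\sum_{k\ge1}\Tr\big(R_\pi^TR_\sigma(A_\pi A_\sigma)^k\big).
\]
Every term of the series is an alternating trace. By \eqref{trace},
\begin{equation}\label{mean}
\E\Tr M\le\E\langle R_\pi,R_\sigma\rangle+C\gamma^2\mc K_+ .
\end{equation}
Next, $\|M\|_{op}\le C\gamma^2$, and by \eqref{inner},
\[
\|M\|_F^2\le C\|R_\pi^TR_\sigma\|_F^2=C\sum_{a,b}\|(RR^T)_{ab}\|_F^2\,F_{ab}.
\]
By the choice of $S$, every block row of $R$ has squared Frobenius norm at most $8\theta_c$. It follows that $\|(RR^T)_{aa}\|_F^2\le64\theta_c^2$ and $\sum_b\|(RR^T)_{ab}\|_F^2\le32\gamma^2\theta_c$. Using $F_{aa}=N$ on the diagonal, and \eqref{word} for the pairs $a<b$, we obtain
\begin{equation}\label{var}
\E\|M\|_F^2\le C\gamma^2\mc K_+ .
\end{equation}

\paragraph{Step 5: changing the measure.} For $|t|\le1/4$ we have $-\frac12\log(1-2t)-t\le2t^2$. Since $\|M\|_{op}/\gamma\le1/4$, diagonalising $M$ gives
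\[
\E_\nu\exp\Big(\frac{\Phi-\Tr M}\gamma-\frac{2\|M\|_F^2}{\gamma^2}\Big)\le1 .
\]
By \eqref{DV}, \eqref{mean} and \eqref{var},
\[
\E\Phi\le\E\Tr M+\gamma\mc K+\frac2\gamma\E\|M\|_F^2\le\E\langle R_\pi,R_\sigma\rangle+C\gamma\mc K_+ .
\]
Together with \eqref{KO}, this is \eqref{goal}. \qed

\section{Proof of Lemma \ref{swap}}\label{appswap}

We compare the truth with its transpositions, as in \cite{Gan}. Let $\kappa=1+\eps$, so that $n\rho^2\sim4\kappa\log n$. We may take the truth to be $\Id$ and the two graphs to be $G$ and $G'=\rho G+\sqrt{1-\rho^2}\,\xi$, with $\xi$ an independent standard Gaussian vector. The likelihood of $\omega$ is increasing in $\langle G',P_\omega G\rangle$. For a transposition $t$, put $g_t=P_tG-G$. Since $\langle G,g_t\rangle=-\|g_t\|^2/2$, the transposition beats the truth on the event
\[
\mc E_t=\Big\{\frac{\langle\xi,g_t\rangle}{\|g_t\|}>\frac{\rho\|g_t\|}{2\sqrt{1-\rho^2}}\Big\}.
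\]
For $t=(u\,v)$ we have $\|g_t\|^2=2\sum_{x\ne u,v}(G_{ux}-G_{vx})^2$. For $t'=(u\,v')$, the product $\langle g_t,g_{t'}\rangle$ equals $\sum_{x\ne u,v,v'}(G_{vx}-G_{ux})(G_{v'x}-G_{ux})$ up to a bounded number of terms. For disjoint $t$ and $t'$, it has only a bounded number of nonzero terms. By Bernstein's inequality and a union bound, with high probability these three quantities are uniformly $(4+o(1))n$, $(1+o(1))n$ and $o(n)$.

Condition on such a $G$. Each $\mc E_t$ asks a standard Gaussian to exceed $\sqrt{(4\kappa+o(1))\log n}$, so $\P(\mc E_t)=n^{-2\kappa+o(1)}$. Two of these Gaussians have correlation $1/4+o(1)$ if the transpositions share a vertex, and $o(1)$ otherwise. Considering their sum bounds $\P(\mc E_t\cap\mc E_{t'})$ by $n^{-16\kappa/5+o(1)}$ in the first case and by $n^{-4\kappa+o(1)}$ in the second. Since $\kappa>1$, Bonferroni's inequality gives
\[
\P\Big(\bigcup_t\mc E_t\Big)\ge n^{2-2\kappa-o(1)}-n^{3-16\kappa/5+o(1)}-n^{4-4\kappa+o(1)}=n^{-2\eps-o(1)}. \qquad\Box
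\]

\end{document}
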